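# The convolution theorem for eigenvalue and singular value majorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convolution of two Schur-concave functions is Schur-concave. This theorem of Marshall and Olkin holds for every reflection group and is a standard tool for proving that power functions are monotone. Eaton asked whether it extends to group induced cone orderings, whose principal examples are majorization of the eigenvalues of a symmetric matrix and weak majorization of the singular values of a rectangular matrix. We settle the question for both orderings and all matrix sizes. The theorem holds for $p\times p$ symmetric matrices if and only if $p\le2$, and for $p\times q$ matrices if and only if $\min(p,q)=1$. In all other cases it fails even for indicators of unions of two invariant convex sets. We further show that it holds in every dimension when one factor is Gaussian. Consequently, under Gaussian noise every test that respects the ordering has monotone power, whether or not its acceptance region is convex.

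## 1. Introduction

A basic requirement on a test is that its power should grow as the parameter moves away from the null hypothesis. In a location model, the probability of acceptance is the convolution of the indicator of the acceptance region with the reflected noise density. Many monotonicity results therefore come from a theorem stating that some class of functions is closed under convolution.

Let $G$ be a compact group of orthogonal transformations of a Euclidean space $V$. Write $X\preceq Y$ if $X$ lies in the convex hull of the orbit $GY$, and call $f$ *decreasing* if $X\preceq Y$ implies $f(X)\ge f(Y)$. The *convolution theorem* for $G$ is the assertion
$$
f,\ g\ \text{decreasing}\quad\Longrightarrow\quad f*g\ \text{decreasing},\tag{1.1}
$$
for nonnegative, bounded, integrable Borel functions $f$ and $g$. We study (1.1) in two models.

**(S)** $V$ is the space of real symmetric $p\times p$ matrices, $G=O(p)$ acts by conjugation, and $\lambda_1(X)\ge\dots\ge\lambda_p(X)$ are the eigenvalues. Here we put $q=p$.

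**(R)** $V=\mathbb R^{p\times q}$ with $p\le q$, $G=O(p)\times O(q)$ acts by left and right multiplication, and $\lambda_1(X)\ge\dots\ge\lambda_p(X)$ are the singular values.

Let $s_k=\lambda_1+\dots+\lambda_k$ and $s=(s_1,\dots,s_p)$. Each $s_k$ is a convex function on $V$, and $X\preceq Y$ is equivalent to
$$
s_k(X)\le s_k(Y)\quad(1\le k\le p),\qquad\text{with equality for }k=p\text{ in model (S)};\tag{1.2}
$$
see Eaton (1987) and Marshall, Olkin and Arnold (2011). Model (R) is the setting of multivariate analysis of variance with known covariance. Model (S) arises in inference on diffusion tensors (Schwartzman, Mascarenhas and Taylor, 2008).

The known positive results are of two kinds. The first assumes convexity. Anderson (1955), for $G=\{\pm I\}$, and Mudholkar (1966), for general $G$, showed that $f*g$ is decreasing when both functions are invariant and have convex superlevel sets. Das Gupta, Anderson and Mudholkar (1964) applied Anderson's theorem to the multivariate linear hypothesis. Later work, such as the majorization inequalities for spherical functions of McSwiggen and Novak (2022) and the extension of Anderson's covariance inequality by Milman, Nakamura and Tsuji (2026), also involves convexity.

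The second kind drops convexity but restricts the group. Marshall and Olkin (1974) proved (1.1) for the permutation group, and Eaton and Perlman (1977) proved it for all reflection groups. These proofs pair each point with its mirror image in a hyperplane.

Eaton (1984, 1987) introduced *group induced cone orderings* as a common framework for reflection groups and the two matrix models, and raised the question of whether the convolution theorem extends to them. A finite group induces a cone ordering only if it is a reflection group (Steerneman, 1990), so the question concerns infinite groups. To our knowledge, it has remained open for both (S) and (R). The classical proof does not apply, because exchanging two rows of a matrix is not a reflection in a hyperplane.

In this paper, we answer the question in both models. Our results are as follows.

1. The convolution theorem fails in model (S) for every $p\ge3$ and in model (R) for every $p\ge2$. It holds in the remaining cases.
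2. The counterexamples are indicators of unions of two invariant convex sets. Mudholkar's theorem thus breaks down as soon as each convex set is replaced by a union of two.
3. If one factor is Gaussian, the convolution theorem holds in both models and in all dimensions.

We use the following notation. The closed Euclidean ball of radius $R$ about the origin is $D_R$, the all-ones vector is $\mathbf 1$, and $\mathrm{diag}(a,x)$ is the block diagonal matrix with upper left entry $a$ and lower right block $x$. Lebesgue measure on $V$ is the product measure on the free entries.

Section 2 constructs the counterexamples and states the classification. Section 3 treats Gaussian convolution and its consequences for testing, and Section 4 discusses what remains open. All proofs are given in the Appendix.

## 2. The convolution theorem for matrix orderings

### 2.1. Construction of the sets

A *corner* is a set $\{y\in\mathbb R^p:y_k\le\alpha_k,\ 1\le k\le p\}$, with an additional constraint $y_p\ge\beta$ in model (S). A *staircase* is a union of two corners. The inverse image of a corner under $s$ is compact, convex and invariant. Hence the indicator of $s^{-1}(\Omega)$ is decreasing for every staircase $\Omega$.

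We evaluate convolutions of such indicators at matrices with one very large entry. Let $p\ge2$, and let $V'$ be the space of the same model with one row and one column fewer. Let $b=(u,v)$ range over $\mathbb R^{q-1}\times\mathbb R^{p-1}$, subject to $u=v$ in model (S), and let $d$ be the dimension of this space. Define
$$
\rho(b)=\tfrac12(|u|^2+|v|^2),\qquad Q(b)=vu^{\top}\in V',
$$
and, for $a\in\mathbb R$ and $N\in V'$,
$$
S(a,N)=\big(a,\ a+s_1(N),\ \dots,\ a+s_{p-1}(N)\big).
$$
Given staircases $\Omega,\Omega'\subset\mathbb R^p$, put
$$
A_c=s^{-1}(\Omega+c\mathbf 1),\qquad B_c=s^{-1}(\Omega'+c\mathbf 1),\qquad X_c(x)=\mathrm{diag}(2c,x).
$$

**Proposition 2.1.** *For every $x\in V'$, we have $c^{-d/2}(1_{A_c}*1_{B_c})(X_c(x))\to H(x)$ as $c\to\infty$, where*
$$
H(x)=\iiint 1_\Omega\big(S(\rho(b)+\tau,N)\big)\,1_{\Omega'}\big(S(\rho(b)-\tau,\ x-2Q(b)-N)\big)\,dN\,d\tau\,db.\tag{2.1}
$$

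The inner integral in (2.1) is a convolution on the smaller space $V'$, evaluated at the shifted point $x-2Q(b)$. The shift comes from the curvature of the orbits and has no counterpart for the permutation group. For fixed $\rho(b)$, its distribution puts too much mass near a sphere to be unimodal.

We choose the staircases so as to isolate one value of $\rho(b)$. Consider the two smallest cases, $p=3$ in model (S) and $p=2$ in model (R). Put $\gamma=1/2$ in the first case and $\gamma=1$ in the second. For $0<\varepsilon<\eta\le1/4$ and $L\in\{10,20\}$, define
$$
\Omega_L=\{y_1\le1-\varepsilon,\ y_2\le L\}\ \cup\ \{y_1\le1,\ y_2\le\gamma+\eta\},\tag{2.2}
$$
with the additional constraint $|y_3|\le\varepsilon$ in model (S). We take $\Omega=\Omega_{10}$ and $\Omega'=\Omega_{20}$. The first corners make the inner integral in (2.1) independent of $x$, for the relevant $x$, unless $\rho(b)$ is within $\varepsilon$ of $1$.

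### 2.2. Classification

**Theorem 2.2.** *(i) The convolution theorem (1.1) holds in model (S) when $p\le2$, and in model (R) when $p=1$.*

*(ii) In model (S) with $p\ge3$, and in model (R) with $p\ge2$, there are sets $A,B\subset V$, each a union of two compact convex invariant sets, and matrices $X_0\preceq X_1$ such that*
$$
(1_A*1_B)(X_0)<(1_A*1_B)(X_1).\tag{2.3}
$$

For symmetric $3\times3$ matrices, the proof allows the choice
$$
\eta=\tfrac14,\qquad X_0=\mathrm{diag}(2c,0,0),\qquad X_1=\mathrm{diag}(2c,1,-1),
$$
with $\varepsilon$ small and then $c$ large.

Theorem 2.2 has a direct statistical meaning. Suppose that we observe $M+\xi$, where $\xi$ is uniform on $-B$, and accept when the observation lies in $A$. Both the noise density and the indicator of acceptance are decreasing. Nevertheless, the power is strictly smaller at $M=X_1$ than at $M=X_0$.

## 3. Gaussian convolution and invariant tests

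We now show that the failure cannot occur under Gaussian noise. Let $Z$ have density proportional to $\exp(-\|X\|_{\mathrm F}^2/2)$ on $V$.

**Theorem 3.1.** *Consider either model, in any dimension. For every nonnegative decreasing Borel function $f$ and every $\sigma>0$, the function $X\mapsto\mathbb Ef(X+\sigma Z)$ is decreasing.*

By integrating over $\sigma$, we see that (1.1) holds whenever one factor is a scale mixture of these Gaussian densities. Taking $f$ to be an indicator gives the following corollary.

**Corollary 3.2.** *Suppose that we observe $M+\sigma Z$. If the indicator of the acceptance region is decreasing, then the power of the test is nondecreasing in $M$ with respect to $\preceq$.*

For example, a test may reject only when both the largest singular value and the nuclear norm are large. Its acceptance region is a union of two convex sets, so Mudholkar's theorem does not apply to it, but Corollary 3.2 does.

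Theorem 3.1 also shows that the discontinuity of the functions in (2.3) is inessential. Convolving $1_A$ and $1_B$ with a Gaussian density of small variance gives smooth, strictly positive, decreasing functions. Since $1_A*1_B$ is bounded and continuous, the strict inequality persists for them.

Our last result is a correlation inequality for the majorization order.

**Corollary 3.3.** *In model (S), let $f$ and $g$ be bounded decreasing Borel functions that are unchanged by adding multiples of the identity matrix. Then $\mathrm{Cov}(f(Z),g(Z))\ge0$.*

In particular, when several such tests are used to test equality of the eigenvalues of $M$, with $\sigma$ known, the null probability that all accept is at least the product of the individual acceptance probabilities.

## 4. Discussion

This paper determines when the convolution theorem holds for eigenvalue majorization and for weak majorization of singular values. The answer also shows that the theorem is false for group induced cone orderings in general.

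Two questions are not resolved here. First, both sets in our counterexample are nonconvex, while Theorem 3.1 relies on the Gaussian form of one factor. We do not know whether (1.1) holds when one factor is an arbitrary invariant log-concave density. Second, we have not classified the cone orderings outside models (S) and (R) for which the theorem holds.

## Appendix A. Proof of the results in Section 2

For $\tau\in\mathbb R$, $b=(u,v)$ and $M\in V'$, write
$$
Y_c(\tau,b,M)=\begin{pmatrix}c+\tau&\sqrt c\,u^\top\\ \sqrt c\,v&M\end{pmatrix}.
$$
Note that
$$
X_c(x)-Y_c(\tau,b,M)=Y_c(-\tau,-b,x-M).\tag{A.1}
$$

We need two technical lemmas, whose proofs are given in Appendix B.

**Lemma A.1.** *(a) For fixed $(\tau,b,M)$, as $c\to\infty$,*
$$
s(Y_c(\tau,b,M))-c\mathbf 1\ \longrightarrow\ S\big(\rho(b)+\tau,\ M-Q(b)\big).
$$

*(b) Fix $\Omega$, $\Omega'$ and $x$. For all large $c$, the triples $(\tau,b,M)$ with $Y_c(\tau,b,M)\in A_c$ and $Y_c(-\tau,-b,x-M)\in B_c$ lie in a bounded set that does not depend on $c$.*

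The second lemma concerns the two smallest cases, for which we introduce the following notation.

- In model (R) with $p=2$, put $m=q-1$ and identify $V'$ with $\mathbb R^m$. Let $w(b)=2Q(b)$ and $r=2$.
- In model (S) with $p=3$, put $m=2$ and identify $x=(x',x'')\in\mathbb R^2$ with the traceless matrix $\left(\begin{smallmatrix}x'&x''\\x''&-x'\end{smallmatrix}\right)$, whose eigenvalues are $\pm|x|$. Let $w(b)$ be the traceless part of $2Q(b)$, and let $r=1$.

In both cases $|w(b)|\le r\rho(b)$. Let $\mu$ be the law of $w(b)$ when $b$ is uniform on the sphere $\{\rho=1\}$, and set
$$
F_\eta(x)=\int\mathrm{vol}\big(D_\eta\cap(D_\eta+x-w)\big)\,\mu(dw),\qquad x\in\mathbb R^m.
$$

**Lemma A.2.** *There are $\eta\in(0,1/4]$, $x_1\in D_3$ and $\theta\in[0,1)$ such that $F_\eta(\theta x_1)<F_\eta(x_1)$. In model (S), we may take $\eta=1/4$, $|x_1|=1$ and $\theta=0$.*

### A.1. Proof of Proposition 2.1

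The substitution $Y=Y_c(\tau,b,M)$ has Jacobian $c^{d/2}$. By (A.1),
$$
c^{-d/2}(1_{A_c}*1_{B_c})(X_c(x))=\iiint1_{A_c}\big(Y_c(\tau,b,M)\big)\,1_{B_c}\big(Y_c(-\tau,-b,x-M)\big)\,dM\,d\tau\,db.
$$
Since $\rho$ and $Q$ are even, Lemma A.1(a) shows that the integrand converges to
$$
1_\Omega\big(S(\rho+\tau,M-Q)\big)\,1_{\Omega'}\big(S(\rho-\tau,x-M-Q)\big),
$$
unless one of the two arguments lies on the boundary of its staircase.

These boundaries are contained in finitely many hyperplanes $\{y_k=\text{const}\}$. Every coordinate of each argument is strictly monotone in $\tau$, so the exceptional set is null. By Lemma A.1(b), dominated convergence applies. Substituting $N=M-Q(b)$ gives (2.1). ∎

### A.2. Proof of Theorem 2.2

*Part (i).* In model (S) with $p=1$, the ordering is equality and there is nothing to prove. In model (R) with $p=1$, the decreasing functions are the radially nonincreasing ones. They are closed under convolution by Anderson's theorem.

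In model (S) with $p=2$, a function is decreasing exactly when, for each fixed trace, it is radially nonincreasing in the traceless part. Apply the same fact to the traceless parts and integrate over the trace.

*Part (ii).* We use the following observation twice. If $x_0\preceq x_1$ in $V'$, then $X_c(x_0)\preceq X_c(x_1)$, because the group of $V'$ acts on the lower right block as a subgroup of $G$. By Proposition 2.1, it therefore suffices to find staircases and $x_0\preceq x_1$ with $H(x_0)<H(x_1)$. Then (2.3) holds for $A_c$ and $B_c$ when $c$ is large.

**Step 1: the two smallest cases.** Take $\eta$, $x_1$ and $x_0=\theta x_1$ from Lemma A.2, and use the staircases (2.2). Since $-x_1$ lies in the orbit of $x_1$, we have $x_0\preceq x_1$. Write $a=\rho+\tau$ and $a'=\rho-\tau$.

In model (R), we have $S(a,N)=(a,a+|N|)$. Put $n=N$ and $\ell(a,t)=a$. The variable $t$ is absent in this model and is to be ignored below.

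In model (S), write $N=\frac{t-a}2I+n$ with $n$ traceless, and put $\ell(a,t)=(a+t)/2$. Then
$$
S(a,N)=\big(a,\ \ell(a,t)+|n|,\ t\big).
$$
Because $a+a'=2\rho$, the matrix $x-2Q-N$ has trace $-t-a'$ and traceless part $x-w(b)-n$. Hence
$$
S(a',x-2Q-N)=\big(a',\ \ell(a',-t)+|x-w(b)-n|,\ -t\big).
$$

In both models, the condition $S(a,N)\in\Omega_L$ means that $a\le1$, $|t|\le\varepsilon$ and $|n|\le R_L(a,t)$, where
$$
R_L(a,t)=\begin{cases}L-\ell(a,t),&a\le1-\varepsilon,\\ \gamma+\eta-\ell(a,t),&1-\varepsilon<a\le1.\end{cases}
$$
Integrating over $n$ in (2.1) gives
$$
H(x)=\kappa\int_E\mathrm{vol}\big(D_R\cap(D_{R'}+x-w(b))\big)\,dt\,d\tau\,db.\tag{A.2}
$$
Here $\kappa>0$ is a constant Jacobian, $R=R_{10}(a,t)$, $R'=R_{20}(a',-t)$, and
$$
E=\{a\le1,\ a'\le1,\ |t|\le\varepsilon\}.
$$

On $E$ we have $a+a'=2\rho\ge0$. Thus $|a|,|a'|,\rho\le1$, and $|x-w(b)|\le5$ for $x\in D_3$. Moreover, since $\gamma=\ell(1,0)$,

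- $R\in[9,11]$ if $a\le1-\varepsilon$, and $|R-\eta|\le\varepsilon$ otherwise;
- $R'\in[19,21]$ if $a'\le1-\varepsilon$, and $|R'-\eta|\le\varepsilon$ otherwise.

Let $E_\varepsilon=E\cap\{a>1-\varepsilon,\ a'>1-\varepsilon\}$, which has positive finite measure. On $E\setminus E_\varepsilon$ we have $|R-R'|\ge8$. One of the two balls in (A.2) then contains the other, so the integrand does not depend on $x\in D_3$. These points contribute nothing to $H(x_1)-H(x_0)$.

On $E_\varepsilon$, we have $R,R'\to\eta$ and $\rho\to1$ uniformly as $\varepsilon\to0$. The set $E_\varepsilon$ depends on $b$ only through $\rho$. Under normalized Lebesgue measure on $E_\varepsilon$, the vector $b/\sqrt\rho$ is therefore uniform on $\{\rho=1\}$. The volume in (A.2) is continuous in the radii and the displacement, and so
$$
\lim_{\varepsilon\to0}\frac{H(x_1)-H(x_0)}{\kappa\,\mathrm{vol}(E_\varepsilon)}=F_\eta(x_1)-F_\eta(x_0)>0.
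$$
This proves (ii) in model (S) for $p=3$, and in model (R) for $p=2$ and every $q\ge2$. The sets obtained are inverse images of staircases.

**Step 2: adding a row and a column.** Suppose that (2.3) holds on $V'$ at points $x_0\preceq x_1$, with $A=s^{-1}(\Gamma)$ and $B=s^{-1}(\Gamma')$ for staircases $\Gamma,\Gamma'\subset\mathbb R^{p-1}$. Then $\Omega=(-\infty,\varepsilon]\times\Gamma$ and $\Omega'=(-\infty,\varepsilon]\times\Gamma'$ are staircases in $\mathbb R^p$. For these, (2.1) becomes
$$
H(x)=\int_{\rho+|\tau|\le\varepsilon}\left[\int1_\Gamma\big(s(N)+(\rho+\tau)\mathbf 1\big)\,1_{\Gamma'}\big(s(x-2Q-N)+(\rho-\tau)\mathbf 1\big)\,dN\right]d\tau\,db.
$$

The level sets of each $s_k$ are null in $V'$. Indeed, $s_k$ is a norm in model (R), and $s_k(N+tI)=s_k(N)+kt$ in model (S). The inner integrand also has uniformly bounded support for $\varepsilon\le1$. By dominated convergence, the bracket tends to $(1_A*1_B)(x)$ as $(\tau,b)\to0$.

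It follows that $H(x_0)<H(x_1)$ for small $\varepsilon$. Thus (2.3) holds on $V$, again for inverse images of staircases.

Induction now gives every $p\ge3$ in model (S). In model (R), starting from size $2\times(q-p+2)$ gives size $p\times q$. ∎

## Appendix B. Proof of technical lemmas

### B.1. Proof of Lemma A.1

(a) We use the standard block rotation of second-order perturbation theory (Schrieffer and Wolff, 1966). For a vector $z$, let
$$
K_z=\begin{pmatrix}0&z^\top\\-z&0\end{pmatrix},
$$
and define the linear map $\mathcal TY=K_vY-YK_u$. Then $e^{h\mathcal T}Y=e^{hK_v}Ye^{-hK_u}$ is the action of an element of $G$.

Write
$$
Y_c=cP+\sqrt c\,J+\mathrm{diag}(\tau,M),\qquad P=\mathrm{diag}(1,0),\qquad J=\begin{pmatrix}0&u^\top\\v&0\end{pmatrix}.
$$
Direct multiplication gives $\mathcal TP=-J$ and $\mathcal TJ=2\,\mathrm{diag}(\rho,-Q)$. With $h=c^{-1/2}$, the terms of order $\sqrt c$ cancel, and
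$$
e^{h\mathcal T}Y_c=cP+\mathrm{diag}(\tau,M)+\tfrac12\mathcal TJ+O(c^{-1/2})=\mathrm{diag}(c+\tau+\rho,\ M-Q)+O(c^{-1/2}).
$$
For large $c$, the upper left entry is the largest eigenvalue or singular value of the block diagonal matrix. The claim follows because $s$ is invariant and Lipschitz.

(b) Choose $C\ge1$ such that every $y\in\Omega\cup\Omega'$ satisfies $y_k\le C$ for all $k$, and also $y_p\ge-C$ in model (S). Let $c\ge6C$ and $Y=Y_c(\tau,b,M)$.

A diagonal entry of a matrix is at most $\lambda_1$. Applying this to both matrices gives $c\pm\tau\le c+C$. Hence $|\tau|\le C$ and $c-C\le\lambda_1(Y)\le c+C$.

Next, $\lambda_2(Y)=s_2(Y)-s_1(Y)\le2C$. In model (S) we also have $\lambda_p(Y)=s_p(Y)-s_{p-1}(Y)\ge-2C$. Thus $|\lambda_k(Y)|\le2C$ for all $k\ge2$ in both models. It follows that
$$
(c-C)^2+2c\rho(b)\le\|Y\|_{\mathrm F}^2\le(c+C)^2+4pC^2,
$$
so $b$ is bounded.

Finally, write $Y=U+U'$, where $U$ has rank one and $\|U'\|_{\mathrm{op}}\le2C$. We have $U_{11}\ge c-3C\ge c/2$, and the other entries in the first row and column of $U$ are $O(\sqrt c)$. Since $U_{ij}=U_{i1}U_{1j}/U_{11}$, the lower right block of $U$ is bounded. Hence so is $M$. ∎

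### B.2. Proof of Lemma A.2

In model (S), $\mu$ is uniform on the unit circle. Therefore $F_{1/4}(0)=0$, while $F_{1/4}(x)>0$ when $|x|=1$.

In model (R), $\mu$ is invariant under $O(m)$ and is supported in $D_2$. On the sphere $\{\rho=1\}$, write $v=\sqrt2\cos\phi$ and $|u|=\sqrt2\sin\phi$. The angle $\phi\in[0,\pi]$ has density proportional to $\sin^{q-2}\phi$, and
$$
|w|=2|\sin2\phi|\ge2-4(\phi-\pi/4)^2.
$$
Hence $\mu(|w|\ge2-\eta)\ge\kappa_q\sqrt\eta$ for some $\kappa_q>0$ and all small $\eta$.

The function $F_\eta/\mathrm{vol}(D_\eta)^2$ is the density of $w+\xi+\xi'$, where $w\sim\mu$, the vectors $\xi,\xi'$ are uniform on $D_\eta$, and all three are independent. This density is radial and is supported in $D_{2+2\eta}$. It gives mass at least $\kappa_q\sqrt\eta$ to the shell $2-3\eta\le|x|\le2+2\eta$.

Suppose that it were nonincreasing in $|x|$. It would then be at most $1/\mathrm{vol}(D_{2-3\eta})$ on the shell, and the mass of the shell would be at most
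$$
\Big(\frac{2+2\eta}{2-3\eta}\Big)^m-1=O(\eta).
$$
This is impossible for small $\eta$. For such an $\eta$, there are thus $x_1$ and $\theta\in[0,1)$ with $F_\eta(\theta x_1)<F_\eta(x_1)$. Since $F_\eta(x_1)>0$, we have $x_1\in D_3$. ∎

## Appendix C. Proof of the results in Section 3

### C.1. Proof of Theorem 3.1

The case $p=1$ follows as in Theorem 2.2(i), so let $p\ge2$. By monotone convergence, we may assume that $f$ is bounded. We couple two eigenvalue diffusions and apply a comparison argument for cooperative systems in the manner of Kamke (1932).

**The diffusion.** Define a set of vectors $\Phi$ with weights $m_\alpha$, and a convex domain $\mathcal D$, as follows.

- In model (S), $\Phi=\{e_i-e_j:i<j\}$ with weights one, and $\mathcal D=\{y_1>\dots>y_p\}$.
- In model (R) with $q>p$, $\Phi$ consists of $e_i\pm e_j$ $(i<j)$ with weight one and $e_i$ with weight $q-p$, and $\mathcal D=\{y_1>\dots>y_p>0\}$.
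- In model (R) with $q=p$, $\Phi=\{e_i\pm e_j:i<j\}$ with weights one, and $\mathcal D=\{y_1>\dots>y_p\ge0\}$.

The vector field
$$
\beta(y)=\frac12\sum_{\alpha\in\Phi}\frac{m_\alpha\,\alpha}{\langle\alpha,y\rangle}
$$
is smooth on $\mathcal D$.

Let $W_t$ be a Brownian motion in $V$ with $W_1$ distributed as $Z$. We use the following classical fact (Dyson, 1962; Bru, 1989). If $\lambda(X)\in\mathcal D$, then $y(t)=\lambda(X+W_t)$ stays in $\mathcal D$ and satisfies
$$
dy=dB+\beta(y)\,dt+e_p\,dL,\tag{C.1}
$$
where $B$ is a standard Brownian motion in $\mathbb R^p$. The process $L$ vanishes except in model (R) with $q=p$. In that case it is continuous and nondecreasing, and it increases only when $y_p=0$. It arises from Tanaka's formula for the smallest singular value, signed by the determinant.

The noise in (C.1) is additive, $\beta$ is locally Lipschitz, and the one-dimensional reflection map is Lipschitz. The solution is therefore a function of its initial point and of $B$. Given $X\preceq X'$ with $\lambda(X),\lambda(X')\in\mathcal D$, we may drive the two solutions $y$ and $y'$ by the same $B$.

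**The drift is cooperative.** Let $\omega_k=e_1+\dots+e_k$. Put $\alpha_j=e_j-e_{j+1}$ for $j<p$ and $\alpha_p=e_p$, so that $\langle\omega_k,\alpha_j\rangle=\delta_{kj}$. Set $n_k=\langle\omega_k,y'-y\rangle$. Then $y'-y=\sum_jn_j\alpha_j$, and $n_k(0)\ge0$ by (1.2). In model (S) we have $n_p\equiv0$, and we discard the index $p$.

We claim that, for $j\ne k$ and $z\in\mathcal D$,
$$
\langle\omega_k,D\beta(z)\alpha_j\rangle=-\frac12\sum_{\alpha\in\Phi}\frac{m_\alpha\langle\omega_k,\alpha\rangle\langle\alpha,\alpha_j\rangle}{\langle\alpha,z\rangle^2}\ \ge\ 0.\tag{C.2}
$$

The term $\alpha=\alpha_j$, if present, vanishes. The reflection $r_j$ in $\alpha_j^\perp$ permutes the remaining elements of $\Phi$, preserves their weights and fixes $\omega_k$. Pair each such $\alpha$ satisfying $\langle\alpha,\alpha_j\rangle>0$ with $r_j\alpha$. The pair contributes
$$
\frac{m_\alpha}2\,\langle\omega_k,\alpha\rangle\,\langle\alpha,\alpha_j\rangle\left(\frac1{\langle r_j\alpha,z\rangle^2}-\frac1{\langle\alpha,z\rangle^2}\right).
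$$
Since $\langle\alpha_j,z\rangle\ge0$, we have $0<\langle r_j\alpha,z\rangle\le\langle\alpha,z\rangle$. Also $\langle\omega_k,\alpha\rangle\ge0$. This proves (C.2).

Integrating $D\beta$ along the segment from $y(t)$ to $y'(t)$ now gives
$$
dn_k=\sum_jJ_{kj}(t)\,n_j\,dt+1_{\{k=p\}}(dL'-dL),
$$
where $J$ is continuous and $J_{kj}\ge0$ for $j\ne k$.

**The order is preserved.** Fix a sample path, and let $\Lambda$ bound all $|J_{kj}|$ on $[0,\sigma^2]$. Choose $K>2p\Lambda$ and $\delta>0$. Put $\zeta_k(t)=\delta e^{Kt}$ for $k<p$, and $\zeta_p(t)=2\delta e^{Kt}$.

Suppose that some $n_k+\zeta_k$ vanishes on $[0,\sigma^2]$. Let $t_0>0$ be the first time at which this occurs for any index, and let $k$ be such an index. At $t_0$ we have $n_j\ge-\zeta_j$ for all $j$, with equality for $j=k$. Hence
$$
\sum_jJ_{kj}n_j\ \ge\ -2p\Lambda\delta e^{Kt_0}\ >\ -\frac{d\zeta_k}{dt}(t_0).
$$

If $k=p$, then
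$$
y_p'(t_0)-y_p(t_0)=n_p(t_0)-n_{p-1}(t_0)\le-\delta e^{Kt_0}<0.
$$
So $y_p(t_0)>0$, and $L$ is constant near $t_0$, while $L'$ is nondecreasing.

In every case, $n_k+\zeta_k$ is strictly increasing near $t_0$. This contradicts its positivity before $t_0$. Letting $\delta\downarrow0$ gives $n_k(\sigma^2)\ge0$ for all $k$.

By (1.2), matrices with spectra $y(\sigma^2)$ and $y'(\sigma^2)$ are ordered by $\preceq$. A decreasing function depends only on $\lambda$, so
$$
\mathbb Ef(X+\sigma Z)\ge\mathbb Ef(X'+\sigma Z).
$$

For general $X\preceq X'$, add $h(p,p-1,\dots,1)$ to both $\lambda(X)$ and $\lambda(X')$, with $h>0$. This preserves the order and moves both vectors into $\mathcal D$. Since $X\mapsto\mathbb Ef(X+\sigma Z)$ is continuous, the result follows on letting $h\downarrow0$. ∎

Corollary 3.2 follows by taking $f$ to be the indicator of the acceptance region.

### C.2. Proof of Corollary 3.3

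We use the semigroup covariance argument, as in Herbst and Pitt (1991). For $t<1$, let $f_t(X)=\mathbb Ef(X+\sqrt{1-t}\,Z)$, and define $g_t$ in the same way. Itô's formula gives
$$
\mathrm{Cov}(f(Z),g(Z))=\mathbb E\int_0^1\langle\nabla f_t(W_t),\nabla g_t(W_t)\rangle\,dt.
$$

By Theorem 3.1, applied after adding constants, the smooth functions $f_t$ and $g_t$ are decreasing. By invariance, it suffices to examine the integrand at a diagonal matrix with distinct decreasing entries.

At such a matrix both gradients are diagonal, by invariance under sign changes of the coordinates. Their diagonal entries are nondecreasing, because moving in the direction $e_i-e_{i+1}$ increases the matrix in the order $\preceq$. The entries sum to zero, because $f_t$ and $g_t$ are unchanged by adding multiples of the identity. Chebyshev's sum inequality now shows that the inner product of the gradients is nonnegative. ∎
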